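\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eref}[1]{eq.~(\ref{#1})}
\newcommand{\Eref}[1]{Equation~(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Work fluctuations for nonlinear oscillators driven by an external random force: the complete asymptotic distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the work done in a time $\tau$ by a Gaussian white random force on a system of nonlinear oscillators in a thermal bath, the covariance of the force being proportional to the friction. For a broad class of potentials, with any number $d$ of degrees of freedom, we prove that the steady state probability density of the work equals an explicit contour integral of equilibrium partition functions, up to a relative error that is exponentially small in $\tau$. This extends the known solution of the harmonic oscillator. In the linear tail, where the steady state fluctuation theorem fails, the prefactor is proportional to the density of states at an energy that grows linearly with $\tau$. Conversely, the work distribution determines the density of states. For a trap $|x|^s$ the tail prefactor scales as $\tau^{\nu-1}$ with $\nu=d/2+d/\max(s,2-s)$. For $s<1$ this is not the exponent suggested by the singularity of the characteristic function.
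\end{abstract}

Few exact statements are available about fluctuations far from equilibrium. The best known is the \emph{fluctuation theorem} (FT)~\cite{Evans,Gallavotti,Kurchan,Lebowitz}. For the work $W_\tau$ done on a system in a time $\tau$, measured in units of $k_BT$, it reads
\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\ln\frac{P(W_\tau=w\tau)}{P(W_\tau=-w\tau)}=w,
\label{FT}
\end{equation}
where $P$ is the probability density function (PDF). One speaks of the transient FT if the system starts in equilibrium, and of the \emph{steady state fluctuation theorem} (SSFT) if it starts in the driven steady state. \Eref{FT} involves only the large deviation function (LDF) $h(w)=\lim\tau^{-1}\ln P(W_\tau=w\tau)$. A comparison with data taken at finite $\tau$ also requires the prefactor of $e^{\tau h(w)}$.

The work done by a random force on a micro-cantilever was measured in ref.~\cite{Gomez}. Sabhapandit~\cite{Sabhapandit} solved the corresponding harmonic model. He obtained both the LDF and the prefactor, and showed that the SSFT holds only when the ratio $\alpha$ of the forcing to the thermal noise is at most $1/3$. For stronger forcing the LDF has a linear tail. Related solutions exist for the heat~\cite{Visco,Sabhapandit2}, for other initial ensembles~\cite{Lee} and for correlated forcing~\cite{Pal}. There are also rigorous LDFs for harmonic networks~\cite{Jaksic} and rigorous prefactors for the Ornstein--Uhlenbeck process~\cite{Bercu}. All of these rely on linear dynamics.

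The closest work on nonlinear systems is that of Farago~\cite{Farago}, who considered one randomly forced particle without thermal noise. He argued that the LDF does not depend on the potential, and wrote down a formal prefactor that does; see also ref.~\cite{Farago2}. Fogedby and Imparato~\cite{Fogedby} found numerical evidence of the same insensitivity for a quartic trap between two baths. Spectral methods give a local LDF for anharmonic chains~\cite{ReyBellet} and abstract prefactors for Markov processes~\cite{Kontoyiannis}, but they do not reach the linear tail. We know of no controlled formula for the complete PDF of a nonlinear system.

In this Letter, we prove such a formula, \eref{main} below. It holds for interacting systems, for all $\alpha$, and uniformly across the onset of the linear tail. Its relative error is exponentially small, so it contains all orders of the large-$\tau$ expansion. We also solve weakly confining traps, for which the formula fails and the tail has a different exponent.

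We consider the Langevin equation
\begin{equation}
\ddot x+\Gamma\dot x+\nabla V(x)=\xi(t)+f(t),\qquad x\in\mathbb R^d,
\label{Langevin}
\end{equation}
with the masses absorbed in the coordinates and $k_BT=1$. The thermal noise $\xi$ and the external force $f$ are independent centered Gaussian white noises, with covariances $2\Gamma\delta(t-t')$ and $2\alpha\Gamma\delta(t-t')$, where $\alpha>0$. The friction matrix $\Gamma$ is symmetric and positive semidefinite, and may act on a single coordinate. We choose the unit of time so that $\mathrm{tr}\,\Gamma=1$. The potential is smooth, with $\min V=0$ and $V\ge c|x|^s-C$ for some $s>0$. Throughout, $c$, $C$ and $r$ are positive constants that do not depend on $\tau$ and may change from line to line.

Let $v=\dot x$, $z=(x,v)$ and $E(z)=|v|^2/2+V(x)$. The density of states and the partition function are
\begin{equation}
\Omega(E)=\int dz\,\delta\bigl(E-E(z)\bigr),\qquad Q(p)=\int dz\,e^{-pE(z)}\le C(1+p^{-r}).
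\label{Q}
\end{equation}
We write $\beta=1/(1+\alpha)$ and $q=\alpha\beta$. The steady state is $e^{-\beta E}/Q(\beta)$. The quantity of interest is the Stratonovich integral $W_\tau=\int_0^\tau f\cdot v\,dt$, with the initial condition drawn from this state.

We shall need the \emph{auxiliary dynamics} in which $\Gamma\dot x$ in \eref{Langevin} is replaced by $\eta\Gamma\dot x$, with $\eta>0$ and the noises unchanged. Its averages from the initial point $z$ are denoted by $\av{\cdots}^\eta_z$, and its steady state is $\pi_\eta\propto e^{-\beta\eta E}$. The distance from this state at time $t$ is
\begin{equation}
D_t(\eta,z)=\sup_{0\le F\le1}\bigl|\av{F(z_t)}^\eta_z-\pi_\eta(F)\bigr|.
\end{equation}
Our only dynamical assumption is that energies of order $\tau$ relax within a time $\tau$. Precisely, for every $K>0$ and every compact range of $\eta>0$, there is a $c>0$ such that, for large $\tau$,
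\begin{equation}
D_\tau(\eta,z)\le e^{-c\tau}\quad\text{whenever}\quad E(z)\le K\tau .
\label{R}
\end{equation}
We verify \eref{R} later for two classes of systems.
\begin{itemize}
\item[(i)] $\Gamma$ is positive definite, $s>1$, and $x\cdot\nabla V\ge cV-C$. This includes every polynomial potential with a positive definite leading part, whatever its number of wells.
\item[(ii)] The system is a chain, $V=\sum_iV_1(x_i)+\sum_iV_2(x_{i+1}-x_i)$, with the bath and the force acting on one end particle only. Here $V_1$ and $V_2$ are polynomials of even degree with positive leading coefficients, and $2\le\deg V_1\le\deg V_2$.
\end{itemize}

To state the result, we recall from ref.~\cite{Sabhapandit} the functions
\begin{equation}
\mu(\lambda)=\tfrac12[1-\eta(\lambda)],\qquad \eta(\lambda)=\sqrt{1+4\alpha\lambda(1-\lambda)} .
\end{equation}
They are real between $\lambda_\pm=\frac12[1\pm\sqrt{1+1/\alpha}]$, where $\mu''=2\alpha(1+\alpha)/\eta^3>0$. Also $\mu(0)=0$ and $\mu'(0)=-\alpha$. The function $\psi(\lambda)=\mu(\lambda)+\lambda w$ has its minimum at
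\begin{equation}
\lambda^*(w)=\frac12\Bigl[1-\frac{w\sqrt{1+1/\alpha}}{\sqrt{w^2+\alpha}}\Bigr],
\end{equation}
and we put $h_1(w)=\psi(\lambda^*)$. We now define
\begin{equation}
B(\lambda)=\beta[\mu(\lambda)+\alpha\lambda],\qquad a(\lambda)=\beta-B(\lambda),\qquad b(\lambda)=\beta\eta(\lambda)+B(\lambda),
\end{equation}
and
\begin{equation}
\phi(\lambda)=\frac{Q(b(\lambda))}{Q(\beta\eta(\lambda))},\qquad
g(\lambda)=\frac{Q(a(\lambda))}{Q(\beta)}\,\phi(\lambda).
\label{g}
\end{equation}
By convexity, $B\ge0$. The function $a$ is concave, with $a(0)=\beta$ and $a(\lambda_\pm)=\beta(\frac12-\alpha\lambda_\pm)$. It therefore has a zero in $(\lambda_-,\lambda_+)$ only if $\alpha>1/3$. The zero $\lambda_0$, and the value $w^*$ at which $\lambda^*$ reaches it, are given by
\begin{equation}
\lambda_0=\frac2{1+\alpha},\qquad w^*=\frac{\alpha(\alpha-3)}{3\alpha-1},\qquad
\kappa\equiv-a'(\lambda_0)=\frac{2\alpha}{3\alpha-1}.
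\end{equation}
Let $h_2(w)=\psi(\lambda_0)$, and let $h=h_1$ for $w\ge w^*$ and $h=h_2$ for $w\le w^*$. For $\alpha\le1/3$ we set $\lambda_0=\infty$ and $w^*=-\infty$.

Our main result is the following. Assume \eref{R}, let $w$ range over a bounded interval, and put $\lambda_\tau=\min\{\lambda^*(w),\lambda_0-1/\tau\}$. Then for every sufficiently small $\delta>0$ there is a $c>0$ such that, uniformly in $w$,
\begin{equation}
P(W_\tau=w\tau)=\bigl[1+O(e^{-c\tau})\bigr]\,\frac1{2\pi i}\int_{\lambda_\tau-i\delta}^{\lambda_\tau+i\delta}g(\zeta)\,e^{\tau[\mu(\zeta)+\zeta w]}\,d\zeta .
\label{main}
\end{equation}

We begin the derivation with the restricted characteristic function $N(\zeta,z)=\av{e^{-\zeta W_\tau}}_z$. Write $f=q(\xi+f)+f_\perp$. The noise $f_\perp=\beta f-q\xi$ has covariance $2q\Gamma\delta(t-t')$. It is uncorrelated with $\xi+f$, and hence independent of the trajectory. The energy balance is $\int_0^\tau(\xi+f)\cdot v\,dt=\Delta E+S$, where $\Delta E=E_\tau-E_0$ and $S=\int_0^\tau v\cdot\Gamma v\,dt$. Given the trajectory, $W_\tau$ is therefore Gaussian with mean $q(\Delta E+S)$ and variance $2qS$, so that
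\begin{equation}
\av{e^{-\zeta W_\tau}\,|\,\text{trajectory}}=\exp\bigl[-q\zeta\Delta E-q\zeta(1-\zeta)S\bigr].
\label{cond}
\end{equation}

The term in $S$ can be absorbed in a change of friction, a device also used in refs.~\cite{Farago,Jaksic}. By Girsanov's formula and the energy balance, the path weight of the auxiliary dynamics $\eta'$ relative to the dynamics $\eta$ is
\begin{equation}
\Lambda_{\eta'\eta}=\exp\Bigl[\tfrac12(\eta'-\eta)(\tau-\beta\Delta E)-\tfrac14\beta(\eta'^2-\eta^2)S\Bigr].
\label{Girsanov}
\end{equation}
This applies because neither process explodes, the mean energy growing at most linearly in time. For real $\lambda\in(\lambda_-,\lambda_+)$, the right side of \eref{cond} equals $\Lambda_{\eta(\lambda)1}\,e^{\tau\mu-B\Delta E}$. Hence, exactly,
\begin{equation}
N(\lambda,z)=e^{\tau\mu+BE(z)}\,\av{e^{-BE_\tau}}^{\eta(\lambda)}_z .
\label{exact}
\end{equation}
In particular, $N$ is analytic in the strip $\lambda_-<\re\zeta<\lambda_+$. For $\zeta=\lambda+iy$, we take the modulus in \eref{cond}, which replaces $\lambda(1-\lambda)$ by $\lambda(1-\lambda)+y^2$. The same calculation gives
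\begin{equation}
|N(\lambda+iy,z)|\le e^{\tau(1-\eta_y)/2+B_yE(z)}\,\av{e^{-B_yE_\tau}}^{\eta_y}_z ,
\label{pointbound}
\end{equation}
where $\eta_y=\sqrt{\eta(\lambda)^2+4\alpha y^2}$ and $B_y=B(\lambda)-\beta[\eta_y-\eta(\lambda)]/2$.

We now integrate this bound over $z$. For any $\beta'>B(\lambda)$, we claim that
\begin{equation}
\int dz\,e^{-\beta'E}\,|N(\lambda+iy,z)|\le Q\bigl(\min\{\beta'-B(\lambda),\,b(\lambda)\}\bigr)\,e^{\tau(1-\eta_y)/2}.
\label{avbound}
\end{equation}
Apart from the factor $e^{\tau(1-\eta_y)/2}$, the integral of the right side of \eref{pointbound} is $Q(\beta\eta_y)\av{e^{p_1E_0+p_2E_\tau}}$. The average is over the \emph{stationary} auxiliary process, with $p_1=\beta\eta_y+B_y-\beta'$ and $p_2=-B_y$. If $p_2\le0$, dropping $e^{p_2E_\tau}$ gives the bound $Q(\beta'-B_y)$. If $p_1\le0$, dropping $e^{p_1E_0}$ gives $Q(\beta\eta_y+B_y)$. If both are positive, H\"older's inequality and stationarity give $Q(\beta\eta_y-p_1-p_2)=Q(\beta')$. Since $Q$ is decreasing, each case implies \eref{avbound}.

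From now on $\lambda=\lambda_\tau$. By concavity $a(\lambda)\ge c/\tau$, so $Q(a(\lambda))\le C\tau^r$. \Eref{avbound} with $\beta'=\beta$ is integrable in $y$. Therefore the PDF exists, is continuous, and equals
\begin{equation}
P(W_\tau=w\tau)=\frac1{2\pi i\,Q(\beta)}\int_{\lambda-i\infty}^{\lambda+i\infty}d\zeta\,e^{\zeta w\tau}\int dz\,e^{-\beta E}N(\zeta,z).
\label{inverse}
\end{equation}
If the final state in \eref{exact} had relaxed completely, $N$ would be replaced by
\begin{equation}
N_\infty(\zeta,z)=\phi(\zeta)\,e^{\tau_E\mu(\zeta)+q\zeta E},\qquad \tau_E=\tau+\beta E .
\end{equation}
The steady state average of $N_\infty$ is $g(\zeta)e^{\tau\mu(\zeta)}$. The task is to justify this replacement for complex $\zeta$, and for the large initial energies that dominate when $a(\lambda)$ is small.

We call a term \emph{negligible} if it is $O(e^{\tau h(w)-c\tau})$ uniformly in $w$, and note that $\tau\psi(\lambda)=\tau h(w)+O(1)$. Fix a compact interval $I\subset(\lambda_-,\lambda_+)$ that contains $0$ and all the $\lambda^*(w)$. For small $\delta$, the function $\phi$ is analytic and bounded within a distance $3\delta$ of $I$, and in that region
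\begin{equation}
cy^2\le\mu(\re\zeta)-\re\mu(\zeta)\le Cy^2,\qquad y=\mathrm{Im}\,\zeta .
\label{curv}
\end{equation}
We proceed in four steps.

First, the part $|y|>\delta$ of \eref{inverse} is negligible by \eref{avbound}. This leaves the segment from $\lambda-i\delta$ to $\lambda+i\delta$.

Second, we discard the initial energies $E>K\tau$, where $K$ is so large that $\beta K/2\ge1+|\psi(\lambda)|$. Let $\zeta=\lambda'+iy$, with $\lambda'=(1-\theta)\lambda$, $0\le\theta\le1$ and $|y|\le\delta$. Convexity and concavity give
\[
\psi(\lambda')\le(1-\theta)\psi(\lambda),\qquad a(\lambda')-\theta\beta/2\ge(1-\theta)a(\lambda)+\theta\beta/2\ge c/\tau .
\]
We bound the indicator of $E>K\tau$ by $e^{\theta\beta(E-K\tau)/2}$ and apply \eref{avbound} with $\beta'=\beta(1-\theta/2)$. This yields
\begin{equation}
\Bigl|e^{\zeta w\tau}\int_{E>K\tau}dz\,e^{-\beta E}N(\zeta,z)\Bigr|\le C\tau^r e^{\tau[\psi(\lambda)-\theta-cy^2]} .
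\end{equation}
The same bound holds for $N_\infty$, by \eref{curv}. Now deform the segment into the other three sides of the rectangle with corners $\lambda\pm i\delta$ and $\pm i\delta$. On each side, either $\theta=1$ or $|y|=\delta$. The contribution of $E>K\tau$ is thus negligible, for both $N$ and $N_\infty$.

Third, we compare $N$ with $N_\infty$ for $E\le K\tau$. Put $\Phi(\zeta,z)=N(\zeta,z)e^{-\tau_E\mu(\zeta)-q\zeta E}$. For real $\zeta$, \eref{exact} expresses $\Phi$ as the average of $e^{-BE_\tau}$, which lies between $0$ and $1$ and has steady state mean $\phi$. So \eref{R} gives $|\Phi-\phi|\le e^{-c_0\tau}$ on a fixed real neighborhood of $I$. For complex $\zeta$ we have $|N(\zeta,z)|\le N(\re\zeta,z)$, and hence
\begin{equation}
|\Phi(\zeta,z)|\le e^{\tau_E[\mu(\re\zeta)-\re\mu(\zeta)]}\le e^{C_1\delta^2\tau}\quad\text{for}\quad|\zeta-\lambda|\le3\delta ,
\label{apriori}
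\end{equation}
with $C_1$ independent of $\delta$.

Analyticity carries the real estimate into the complex plane, in the spirit of ref.~\cite{Bryc}. We use the two-constants theorem~\cite{Ransford}. If an analytic function is bounded by $M$ on a half-disc and by $\epsilon\le M$ on its diameter, then it is bounded by $\epsilon^\omega M^{1-\omega}$, where $\omega$ is the harmonic measure of the diameter. At $\lambda+iy$, with $|y|\le\delta$ and radius $3\delta$,
\[
\omega=1-\frac4\pi\arctan\frac{|y|}{3\delta}>\frac12 .
\]
Consequently, on the segment,
\begin{equation}
|\Phi-\phi|\le Ce^{-(c_0-C_1\delta^2)\tau/2},
\end{equation}
which is exponentially small once $\delta^2<c_0/C_1$. The factor multiplying $\Phi-\phi$ in \eref{inverse} has modulus at most $Ce^{\tau\psi(\lambda)-a(\lambda)E}$. Its integral over $z$ is at most $C\tau^re^{\tau\psi(\lambda)}$. We conclude that the PDF and the contour integral in \eref{main} differ by a negligible term.

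Fourth, we need a lower bound, to turn this into a relative error. At a fixed $E\le K\tau$,
\[
e^{\zeta w\tau-\beta E}N_\infty=\phi(\zeta)\,e^{\tau\psi(\zeta)-a(\zeta)E}=\phi(\zeta)\,e^{\tau_E[\mu(\zeta)+\zeta w_E]-\beta E},\qquad w_E=\frac{\tau w+\beta E\alpha}{\tau+\beta E}.
\]
Since $w_E$ lies between $w$ and $\alpha$, and $\lambda^*(\alpha)=0$, the saddle point $\lambda_E=\lambda^*(w_E)$ lies in $I$. We shift the segment from $\lambda$ to $\lambda_E$. The exponent at real $\zeta$ decreases along the way, so by \eref{curv} the horizontal pieces are negligible after integration over $z$. Laplace's method on the new segment gives, up to a negligible term,
\begin{equation}
P(W_\tau=w\tau)=\bigl[1+O(1/\tau)\bigr]\int_0^\infty dE\,\frac{\Omega(E)}{Q(\beta)}\,\frac{\phi(\lambda_E)\,e^{\Psi(E)}}{\sqrt{2\pi\tau_E\,\mu''(\lambda_E)}},
\label{uniform}
\end{equation}
where
\begin{equation}
\Psi(E)=\tau_Eh_1(w_E)-\beta E=\min_{\lambda_-<\zeta<\lambda_+}\bigl[\tau\psi(\zeta)-a(\zeta)E\bigr].
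\end{equation}
We could extend the integral beyond $K\tau$ because the choice $\zeta=0$ shows that $\Psi\le-\beta E$. The function $\Psi$ is concave, with
\begin{equation}
\Psi'(E)=-a(\lambda_E),\qquad\Psi''(E)=-\frac{a'(\lambda_E)^2}{\tau_E\,\mu''(\lambda_E)} .
\label{Psi}
\end{equation}
Its maximum over $E\ge0$ is $\tau h(w)$. This is attained at $E^*=0$ if $w\ge w^*$, and otherwise where $\lambda_E=\lambda_0$, that is, at
\begin{equation}
E^*=\tau(w^*-w)/\kappa .
\end{equation}
On the shell $E^*\le E\le E^*+1$ we have $\Psi\ge\tau h-C$. The phase volume of this shell is at least $c(1+E^*)^{-1/2}$, as one sees by restricting $x$ to a ball in which $V\le1/2$ and integrating over $v$. The integral in \eref{uniform} is thus at least $c\tau^{-1}e^{\tau h(w)}$. All negligible terms are exponentially small compared with it. This proves both \eref{main} and \eref{uniform}.

We now read off the asymptotic forms of the PDF. The LDF is $h(w)$, as anticipated in refs.~\cite{Farago,Fogedby}, so the threshold $\alpha=1/3$ of the SSFT is that of the harmonic oscillator. The potential enters through the prefactor. For $w>w^*$, Laplace's method applied to \eref{main} gives a complete expansion in powers of $1/\tau$, starting with
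\begin{equation}
P(W_\tau=w\tau)=\frac{g(\lambda^*)\,e^{\tau h_1(w)}}{\sqrt{2\pi\tau\mu''(\lambda^*)}}\,\bigl[1+O(1/\tau)\bigr].
\label{saddle}
\end{equation}
As $\lambda^*(-w)=1-\lambda^*(w)$, the ratio in \eref{FT} is asymptotic to $e^{w\tau}g(\lambda^*)/g(1-\lambda^*)$ whenever $|w|<-w^*$.

For the other regimes, let $\alpha>1/3$, and suppose that $\Omega(E)\simeq AE^{\nu-1}$ at large $E$, where $\simeq$ means that the ratio tends to one. For $w<w^*$, the integrand of \eref{uniform} has a Gaussian peak at $E^*$, of width proportional to $\sqrt\tau$. The concavity of $\Psi$ controls its wings. By \eref{Psi}, the Gaussian integral cancels the square root up to a factor $1/\kappa$, and we find
\begin{equation}
P(W_\tau=w\tau)\simeq\frac{\phi(\lambda_0)}{\kappa\,Q(\beta)}\;\Omega\Bigl(\frac{\tau(w^*-w)}{\kappa}\Bigr)\,e^{\tau h_2(w)},\qquad
\phi(\lambda_0)=\frac{Q(4\alpha\beta^2)}{Q((3\alpha-1)\beta^2)} .
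\label{tail}
\end{equation}
Thus, a work fluctuation in the linear tail selects the initial states of energy $E^*$, and the prefactor counts these states. In the crossover window $w=w^*+u\sigma/\sqrt\tau$, where $\sigma^2=\mu''(\lambda_0)$, we put $E=p\sigma\sqrt\tau/\kappa$. Then $\Psi-\tau h_2\to-(p+u)^2/2$, and
\begin{equation}
P(W_\tau=w\tau)\simeq\frac{A\,\phi(\lambda_0)}{\kappa\,Q(\beta)}\Bigl(\frac{\sigma\sqrt\tau}{\kappa}\Bigr)^{\nu-1}e^{\tau h_2(w)}\int_0^\infty\frac{dp}{\sqrt{2\pi}}\;p^{\nu-1}e^{-(p+u)^2/2}.
\label{crossover}
\end{equation}

These formulas can be checked against ref.~\cite{Sabhapandit}. For a homogeneous potential of degree $k$, we have $Q(p)\propto p^{-\nu}$ with $\nu=d/2+d/k$, and \eref{g} becomes
\begin{equation}
g(\lambda)=\Bigl[\frac{4\eta}{(1+\eta-2\alpha\lambda)(1+\eta+2\alpha\lambda)}\Bigr]^{\nu}.
\end{equation}
The harmonic oscillator has $\nu=1$, and this is the function found there. The prefactor in \eref{tail} is then the constant $(3\alpha-1)^2/[8\alpha^2(1+\alpha)]$, and the integral in \eref{crossover} is $\frac12\mathrm{erfc}(u/\sqrt2)$, again in agreement. A constant prefactor is special, however. Adding any positive quartic term to the spring gives $\nu=3/4$, and a prefactor proportional to $[\tau(w^*-w)]^{-1/4}$.

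\Eref{main} implies that two systems with proportional densities of states, and the same $\alpha$, have the same work PDF up to exponentially small relative errors. Their dynamics may be entirely different. The converse is also true. Suppose that the ratio of two such PDFs tends to one for $w$ near $\alpha$. By \eref{saddle}, the two functions $g$ agree near $\lambda=0$. With $\chi=\ln(Q_1/Q_2)$, this means
\begin{equation}
\int_0^{B(\lambda)}\bigl[\chi'(\beta\eta(\lambda)+p)-\chi'(\beta-p)\bigr]\,dp=0 .
\end{equation}
Now $B=\alpha\lambda^2+O(\lambda^3)$ and $\eta=1+2\alpha\lambda+O(\lambda^2)$. If $\chi^{(n)}(\beta)$ were the first nonzero derivative of order $n\ge2$, the left side would have the nonzero leading term $\alpha\lambda^2(2\alpha\beta\lambda)^{n-1}\chi^{(n)}(\beta)/(n-1)!$. Hence the analytic function $\chi$ is affine. Since both energies have minimum zero, $\Omega_1\propto\Omega_2$. The work fluctuations at a single temperature therefore determine the equilibrium heat capacity at all temperatures.

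The initial ensemble is easily changed. For an equilibrium start, the weight $e^{-\beta E}$ in \eref{inverse} becomes $e^{-E}$. Then $a(\lambda)$ is replaced by $1-B(\lambda)=b(1-\lambda)$, which never vanishes. The same four steps give \eref{main} with $\lambda_\tau=\lambda^*$, and \eref{saddle} for all $w$ and $\alpha$. The prefactor is now $g=Q(b(\lambda))Q(b(1-\lambda))/[Q(1)Q(\beta\eta)]$, which is symmetric under $\lambda\to1-\lambda$, as the transient FT requires.

It remains to verify \eref{R}. In what follows, $\eta$ stays in a compact range. For any positive definite $\Gamma$, the auxiliary dynamics is hypoelliptic and controllable~\cite{Mattingly}. It therefore has smooth transition densities, and $D_t(\eta,z)\to0$ by Doob's theorem. Both conclusions are proved in ref.~\cite{Cuneo} for the chains (ii). The distance $D_t$ is nonincreasing in $t$ and continuous in $z$. It is also continuous in $\eta$, locally uniformly in $z$, by Pinsker's inequality: the relative entropy of two path measures is $\beta(\eta'-\eta)^2\av S/4$, and $\eta\av S\le E(z)+t/\beta$. By Dini's theorem,
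\begin{equation}
D_t(\eta,z)\to0\quad\text{uniformly on compact sets of }(\eta,z).
\label{Dini}
\end{equation}

To get a rate we use a version of Harris' argument~\cite{Hairer}. Suppose that a function $U\ge1$, diverging with $E$, obeys
\begin{equation}
\av{U(z_t)}^\eta_z\le Ce^{-ct}U(z)+C
\label{Lyap}
\end{equation}
uniformly in $\eta$, at least when $t$ is a multiple of a fixed time. Then $\pi_\eta(U)\le C$. For $|F|\le\sqrt U$, the Cauchy--Schwarz inequality gives
\[
\bigl|\av{F(z_t)}^\eta_z-\pi_\eta(F)\bigr|^2\le2D_t(\eta,z)\bigl[Ce^{-ct}U(z)+2C\bigr].
\]
For large $t$, the right side is at most $U(z)/4$ for all $z$. Where $U$ is large this follows from $D_t\le1$, and elsewhere from \eref{Dini}. Evolution over such a time at least halves $\sup|F|/\sqrt U$ for every $F$ of zero mean. Iterating, we obtain
\begin{equation}
D_t(\eta,z)\le C\sqrt{U(z)}\,e^{-ct}.
\label{Harris}
\end{equation}

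In class (i) we may assume $1<s<2$. Take $Y=M(1+E)+x\cdot v+\frac12\eta\,x\cdot\Gamma x$ with $M$ large. Then $c(1+E+|x|^2)\le Y\le C(1+E)^{2/s}$ and $|\nabla_vY|^2\le CY$. The generator $L$ of the auxiliary dynamics satisfies
\begin{equation}
LY=M(\beta^{-1}-\eta\,v\cdot\Gamma v)+|v|^2-x\cdot\nabla V\le C-cE .
\label{LY}
\end{equation}
For $U=\exp(Y^{1-s/2})$ it follows that $LU/U\le Y^{-s/2}(C-cE)+CY^{1-s}$. This is less than a negative constant at large $E$, which gives \eref{Lyap}. Since $\ln U\le C(1+E)^{2/s-1}$ is $o(\tau)$ for $E\le K\tau$, \eref{Harris} implies \eref{R}.

For class (ii) we use Theorem 5.1 of ref.~\cite{Cuneo}, whose conditions these chains satisfy. For fixed $\eta$ and $0<\theta<\beta\eta$, it provides a time $t_*$ and a constant $c>0$ such that $\av{e^{\theta E_{t_*}}}^\eta_z\le e^{(\theta-c)E(z)}$ for large $E(z)$. For bounded $E(z)$ this average is bounded. We must make the estimate locally uniform in $\eta$. For $\eta'$ near $\eta$, let $\eta''=\sqrt{2\eta'^2-\eta^2}$ and $\epsilon=\eta'-(\eta+\eta'')/2\ge0$. \Eref{Girsanov}, over the time $t_*$, gives $\Lambda_{\eta'\eta}^2=\Lambda_{\eta''\eta}\,e^{\epsilon(t_*-\beta\Delta E)}$, so that
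\[
\av{\Lambda_{\eta'\eta}^2}^\eta_z\le e^{\epsilon[t_*+\beta E(z)]},\qquad\epsilon\to0\ \text{ as }\ \eta'\to\eta .
\]
By the Cauchy--Schwarz inequality, $U=e^{\theta E/2}$ then obeys $\av{U(z_{t_*})}^{\eta'}_z\le CU(z)^\rho$, with one $\rho\in(0,1)$ for all $\eta'$ near $\eta$. Jensen's inequality yields $\av{U(z_{nt_*})}^{\eta'}_z\le CU(z)^{\rho^n}$, with $C$ independent of $n$. This implies \eref{Lyap}. It also shows that, starting from $E\le K\tau$, the mean of $U$ is bounded after a time $O(\ln\tau)$. Applying \eref{Harris} over the remaining time proves \eref{R}.

Let us finally examine what happens without \eref{R}. We keep $\Gamma$ positive definite, so that \eref{Dini} holds. On a disc whose radius is of order $\tau^{-1/2}$, the first inequality in \eref{apriori} shows that $\Phi$ stays bounded for $E\le K\tau$. The two-constants theorem then turns any convergence of $\Phi$ that is uniform on the real diameter into convergence off the real axis. In particular, $\Phi(\lambda^*+iy/\sqrt\tau,z)\to\phi(\lambda^*)$ for fixed $y$ and $z$. For $w>w^*$ we have $a(\lambda^*)>0$, and \eref{exact} and \eref{avbound} allow us to pass to the limit in \eref{inverse} by dominated convergence. So the leading term of \eref{saddle} remains valid, however weak the confinement.

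The tail formula does not survive. Let $\Gamma$ be $1/d$ times the identity, and let $V=|x|^s$ for $|x|\ge1$, with $0<s\le1$. We show that for $w<w^*$, \eref{tail} holds with $\Omega$ replaced by
\begin{equation}
\Omega_R(E)=\int_{|x|<R}dz\,\delta\bigl(E-E(z)\bigr),\qquad R=\Bigl[\frac{s(2-s)\,d\,\tau}{\eta(\lambda_0)}\Bigr]^{1/(2-s)} .
\label{truncated}
\end{equation}

The first two steps above did not use \eref{R}, and hold for any small $\delta$. Up to a negligible term, the PDF is therefore $\int_{E\le K\tau}dz\,J(z)/Q(\beta)$, where $J(z)$ is the integral of $e^{\zeta w\tau-\beta E}N(\zeta,z)/(2\pi i)$ over the segment. Near $\lambda_0$,
\begin{equation}
\tau\psi(\zeta)-a(\zeta)E=\tau h_2+\kappa(E-E^*)(\zeta-\lambda_0)+\tfrac12\tau_E\sigma^2(\zeta-\lambda_0)^2+O(\tau|\zeta-\lambda_0|^3),
\label{expand}
\end{equation}
and $\beta/2\le B_y\le B$. We move the segment to $\re\zeta=\lambda_0-\mathrm{sgn}(E-E^*)/\sqrt\tau$. By \eref{pointbound}, the horizontal pieces are negligible, and on the new segment
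\begin{equation}
\bigl|e^{\zeta w\tau-\beta E}N(\zeta,z)\bigr|\le C\,e^{\tau h_2-\kappa|E-E^*|/\sqrt\tau-c\tau y^2}\,\av{e^{-\beta E_\tau/2}}^{\eta_y}_z .
\label{dom}
\end{equation}

We next determine which initial points relax. Fix a small $\epsilon>0$, and take $\delta$ so small that all the $\eta$ involved are close enough to $\eta(\lambda_0)$. Put $\gamma=\eta/d$ and $\ell=(R\sqrt\tau)^{1/2}$, so that $\sqrt\tau\ll\ell\ll R$ by powers of $\tau$. Except on an event of stretched exponentially small probability, the integrated noise stays below $\ell$ up to the time $\tau$. Since $\nabla V$ is bounded and $|v_0|=O(\sqrt\tau)$, the velocity is then $O(\ell)$, and the equation of motion gives
\[
\gamma(x_t-x_0)=-\int_0^t\nabla V(x_{t'})\,dt'+O(\ell).
\]
For any fixed $\epsilon'>0$, the Hessian of $V$ is $O(1/\tau)$ in the region $|x|>\epsilon'R$. By Gronwall's inequality, $x_t$ stays within $O(\ell)$ of the gradient flow as long as that flow remains outside the radius $2\epsilon'R$. Along the flow, $|x|^{2-s}$ decreases at the constant rate $s(2-s)/\gamma$. There are thus two cases.

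If $|x_0|>(1+\epsilon)R$, the particle is still at a distance at least $cR$ at the time $\tau$. The last factor in \eref{dom} is stretched exponentially small. These points do not contribute, since their phase volume is only a power of $\tau$.

If $|x_0|<(1-\epsilon)R$, the particle enters the ball $|x|\le3\epsilon'R$ before the time $(1-\epsilon/2)\tau$, and there $Y^{1-s/2}\le C\epsilon'^{\,2-s}\tau$. \Eref{LY} still holds, and by concavity it gives $LY^{1-s/2}\le-c$ outside a fixed compact set. The mean time needed to reach this set is therefore at most $C\epsilon'^{\,2-s}\tau$. As $\epsilon'$ is arbitrary, Markov's inequality and \eref{Dini} show that $D_\tau(\eta,z)\to0$ uniformly over these initial points. It follows that $\Phi\to\phi(\lambda_0)$ uniformly for $\zeta-\lambda_0=O(\tau^{-1/2})$. Using \eref{expand} and \eref{dom}, we get
\begin{equation}
e^{-\tau h_2}J(z)=\frac{\phi(\lambda_0)}{\sqrt{2\pi\tau_E\sigma^2}}\,e^{-\kappa^2(E-E^*)^2/(2\tau_E\sigma^2)}+o(\tau^{-1/2})\,e^{-\kappa|E-E^*|/\sqrt\tau}.
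\end{equation}

By \eref{dom}, the layer between the two cases contributes a fraction that vanishes with $\epsilon$. Moreover, for $E$ of order $\tau$, $\Omega_R$ is asymptotically a power of $\tau$ times a continuous function of $E/\tau$. Integrating over $z$ and letting $\epsilon\to0$ therefore gives \eref{tail} with $\Omega_R$ in place of $\Omega$, as claimed.

For $s<1$ the potential energy inside the radius $R$ is $o(\tau)$, so $\Omega_R(E^*)$ is asymptotically proportional to $R^d(E^*)^{d/2-1}$. Traps with $s>1$ belong to class (i). Altogether, for every trap $|x|^s$ with isotropic friction, the tail prefactor at fixed $w<w^*$ scales as $\tau^{\nu-1}$, with
\begin{equation}
\nu=\frac d2+\frac{d}{\max(s,\,2-s)} .
\end{equation}
The function $g$ diverges as $(\lambda_0-\lambda)^{-d/2-d/s}$ for every $s$. For $s<1$, the usual procedure of letting $\tau\to\infty$ in the characteristic function and then inverting its singularity thus gives the wrong power. In particular, the condition $s>1$ in class (i) cannot be dropped.

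In conclusion, we have obtained the complete large-time PDF of the work done by a white random force on nonlinear oscillators, with an exponentially small relative error. While the LDF is that of the harmonic oscillator, the prefactor is determined by the density of states of the whole system, including the particles that touch neither the bath nor the force, and it determines that density of states in return. In weak traps, the linear tail counts only the states that can relax in the available time. Our method requires the covariance of the force to be proportional to the friction, and it does not give the rate $c$ in \eref{main} explicitly. It would be interesting to treat chains whose pinning grows faster than their coupling. There, slowly decaying breathers may restrict the count of states much as weak confinement does.

\begin{thebibliography}{99}
\bibitem{Evans} Evans D. J., Cohen E. G. D. and Morriss G. P., Phys. Rev. Lett. \textbf{71} (1993) 2401.
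\bibitem{Gallavotti} Gallavotti G. and Cohen E. G. D., Phys. Rev. Lett. \textbf{74} (1995) 2694.
\bibitem{Kurchan} Kurchan J., J. Phys. A \textbf{31} (1998) 3719.
\bibitem{Lebowitz} Lebowitz J. L. and Spohn H., J. Stat. Phys. \textbf{95} (1999) 333.
\bibitem{Gomez} Gomez-Solano J. R., Bellon L., Petrosyan A. and Ciliberto S., EPL \textbf{89} (2010) 60003.
\bibitem{Sabhapandit} Sabhapandit S., EPL \textbf{96} (2011) 20005; arXiv:1104.0895.
\bibitem{Visco} Visco P., J. Stat. Mech. (2006) P06006.
\bibitem{Sabhapandit2} Sabhapandit S., Phys. Rev. E \textbf{85} (2012) 021108.
\bibitem{Lee} Lee J. S., Kwon C. and Park H., \emph{Modified saddle-point integral near singularity for the large deviation function}, arXiv:1307.1556.
\bibitem{Pal} Pal A. and Sabhapandit S., Phys. Rev. E \textbf{87} (2013) 022138; \textbf{90} (2014) 052116.
\bibitem{Jaksic} Jak\v si\'c V., Pillet C.-A. and Shirikyan A., J. Stat. Phys. \textbf{166} (2017) 926.
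\bibitem{Bercu} Bercu B. and Rouault A., Theory Probab. Appl. \textbf{46} (2002) 1.
\bibitem{Farago} Farago J., J. Stat. Phys. \textbf{107} (2002) 781.
\bibitem{Farago2} Farago J., \emph{Power fluctuations in stochastic models of dissipative systems}, arXiv:cond-mat/0409645.
\bibitem{Fogedby} Fogedby H. C. and Imparato A., \emph{Bound particle coupled to two thermostats}, arXiv:1104.1539.
\bibitem{ReyBellet} Rey-Bellet L. and Thomas L. E., Ann. Henri Poincar\'e \textbf{3} (2002) 483.
\bibitem{Kontoyiannis} Kontoyiannis I. and Meyn S. P., Electron. J. Probab. \textbf{10} (2005) 61.
\bibitem{Bryc} Bryc W., Stat. Probab. Lett. \textbf{18} (1993) 253.
\bibitem{Ransford} Ransford T., \emph{Potential Theory in the Complex Plane} (Cambridge University Press) 1995, chapter 4.
\bibitem{Mattingly} Mattingly J. C., Stuart A. M. and Higham D. J., Stoch. Process. Appl. \textbf{101} (2002) 185.
\bibitem{Cuneo} Cuneo N., Eckmann J.-P., Hairer M. and Rey-Bellet L., Electron. J. Probab. \textbf{23} (2018) no.~55; arXiv:1712.09413.
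\bibitem{Hairer} Hairer M. and Mattingly J. C., \emph{Yet another look at Harris' ergodic theorem for Markov chains}, arXiv:0810.2777.
\end{thebibliography}

\end{document}
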